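\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sparse averages of Dunford--Schwartz operators]{Sparse Random Ergodic Averages of Dunford--Schwartz Operators on Non-commutative $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Select each integer $n\geq1$ independently with probability $n^{-\alpha}$, and let $(n_k)$ be the resulting sequence. For $\alpha<\frac12$ we show that, almost surely, $\frac1m\sum_{k\leq m}T^{n_k}(x)$ converges bilaterally almost uniformly for every positive Dunford--Schwartz operator $T$ on a semifinite von Neumann algebra $M$ and every $x\in L^1(M)$. The range becomes $\alpha<\frac34$ for lazy operators, and $\alpha<1$ for symmetric ones. For symmetric operators, the weak-type $(1,1)$-maximal inequality also holds along every sequence with non-decreasing gaps, such as the squares. To our knowledge these results are new already for Markov operators on a probability space.
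\end{abstract}

\maketitle

\noindent{\it 2020 Mathematics Subject Classification: Primary 46L53, 47A35; Secondary 46L51, 37A30}

\smallskip
\noindent{\it Key words:} random sets; individual ergodic theorems; Dunford--Schwartz operators; non-commutative $L^p$-spaces.

\section{Introduction}

Birkhoff's theorem does not need a point transformation. Hopf, Dunford and Schwartz showed that the Ces\`aro averages of $T^nf$ converge almost everywhere for every $f\in L^1$, provided that $T$ contracts both $L^1$ and $L^\infty$. Yeadon \cite{Ye} proved the same for a positive operator of this kind on a tracial von Neumann algebra $(M,\tau)$, with bilateral almost uniform (b.a.u.) convergence in place of almost everywhere convergence. The corresponding $L^p$ theory is due to Junge and Xu \cite{JX}.

Along a sparse sequence $(n_k)$, the averages
\begin{equation}\label{1Av}
\frac1m\sum_{k=1}^mT^{n_k}(x)
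\end{equation}
behave differently in $L^1$ and in $L^p$, $p>1$. For measure-preserving transformations, the squares are good when $p>1$ by Bourgain's work, and bad when $p=1$ by a theorem of Buczolich and Mauldin \cite{BM}. Sparse sequences which are good in $L^1$ were found by Urban and Zienkiewicz \cite{UZ} and by Christ \cite{Ch}, among others.

Bourgain \cite{B} also considered the random sequence in which $n$ is kept with probability $n^{-\alpha}$, $0<\alpha<1$. For $p>1$, Le Merdy and Zadeh \cite{LZ} proved b.a.u.\ convergence of \eqref{1Av} for every $\alpha$ and every positive Dunford--Schwartz operator. For $p=1$, LaVictoire \cite{LaV} treated measure-preserving transformations when $\alpha<\frac12$, and Burstein, Catani and Krause \cite{BCK} reached $\alpha=\frac12$. Cadilhac, Le Merdy and Zadeh \cite{CLZ} obtained the non-commutative theorem for $\alpha<\frac12$ and trace-preserving Jordan isomorphisms.

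All these endpoint theorems are transferred from the shift on $\mathbb Z$, so they concern maps which preserve the algebraic structure. For $p>1$ one passes from such maps to Markov operators by dilation \cite{JOW}. That route is closed at $p=1$, because conditional expectations are unbounded on weak $L^1$. Ornstein's example \cite{O}, a symmetric Markov operator whose powers diverge on an integrable function, shows that the loss can be real. In the non-commutative setting a dilation need not exist at all \cite{JL}.

This paper removes the restriction on $T$, and shows that the range of $\alpha$ widens when $T$ has some regularity on $L^2(M)$. For $0\leq s\leq1$, consider the condition
\begin{equation}\tag{$R_s$}
\sup_{n\geq1}\,n^s\norm{T^n(I-T^p)}_{L^2\to L^2}<\infty
\qquad\text{for some integer }p\geq1.
\end{equation}
Our main result, Theorem \ref{5Main}, states that almost surely the averages \eqref{1Av} converge b.a.u.\ for all $x\in L^1(M)$ and all positive Dunford--Schwartz operators satisfying $(R_s)$, provided that
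\[
\alpha<\frac{1+s}{2}.
\]
This gives the following ranges.
\begin{itemize}
\item $\alpha<\frac12$ for \emph{every} positive Dunford--Schwartz operator. This contains the main theorems of \cite{LaV} and \cite{CLZ}.
\item $\alpha<\frac34$ for lazy operators $T=\frac12(I+U)$, with $U$ any positive Dunford--Schwartz operator.
\item The full range $\alpha<1$ for symmetric operators, that is, those which are self-adjoint on $L^2(M)$.
\end{itemize}
We also extend the theorem of \cite{BCK} to all positive Dunford--Schwartz operators on a measure space (Theorem \ref{5Comm}). For symmetric operators we treat every sequence with non-decreasing gaps (Theorem \ref{6Main}). In particular, the squares are good in $L^1$ for these operators, in contrast with both \cite{BM} and \cite{O}.

We do not settle the random problem in full. The case of a general $T$, even of an automorphism, is not covered here when $\alpha>\frac12$, nor when $\alpha=\frac12$ and $M$ is non-commutative.

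The proof uses neither transference nor a Calder\'on--Zygmund decomposition. In \cite{UZ,LaV,Ch,CLZ}, the large values of $x$ are discarded because their translates have small supports, and a general $T$ destroys this property. We instead remove a slice of height $\lambda$ from the orbit at each time $n_k$. This is a variant of the filling scheme of Chacon and Ornstein \cite{CO}, and it leaves remainders with summable supports. The slices are then estimated one scale at a time, through the autocorrelation of the random kernel as in \cite{UZ,LaV}. Conjugating the orbit by a power of its own mean replaces the usual stopping time. This weighted $L^2$ device is familiar in quantum information theory, see \cite[Chapter 5]{R}.

Section 2 collects background. Section 3 contains the decomposition of the orbit and the single-scale estimate. Section 4 derives a criterion for weak-type $(1,1)$-maximal inequalities. It is applied to random sequences in Section 5 and to deterministic ones in Section 6.

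\section{Basic definitions and background}

Let $M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $L^p(M)$ be the associated spaces. We write $\mathcal P(M)$ for the set of projections of $M$, $e^\perp=1-e$, and $\mathfrak s(h)$ for the support of a positive operator $h$. A scalar $\lambda$ also stands for $\lambda1$. For countably many projections,
\begin{equation}\label{2Tr}
\tau\Bigl(\bigl(\textstyle\bigwedge_ie_i\bigr)^\perp\Bigr)\leq\sum_i\tau(e_i^\perp).
\end{equation}

Throughout, $T$ is a positive Dunford--Schwartz operator: a positive linear map on $M$ with $T(1)\leq1$ and $\tau\circ T\leq\tau$ on $M_+\cap L^1(M)$. It induces a positive contraction on each $L^p(M)$, again denoted by $T$. For a finitely supported $\nu$ on the non-negative integers we set
\[
\nu(T)=\sum_n\nu(n)T^n,\qquad\text{and}\qquad A_N=\frac1N\sum_{n=1}^NT^n.
\]
We write $\widetilde\nu(n)=\nu(-n)$ when $\nu$ is real, and $\widehat\nu$ for the Fourier transform. Von Neumann's inequality gives $\norm{\nu(T)}_{L^2\to L^2}\leq\norm{\widehat\nu}_\infty$.

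Every $T$ satisfies $(R_0)$. A lazy operator satisfies $(R_{1/2})$ with $p=1$, since $|\frac{1+z}2|^n|1-z|\lesssim n^{-1/2}$ on the unit circle. A symmetric operator satisfies $(R_1)$ with $p=2$, by the spectral theorem.

A sequence $(x_n)$ of $\tau$-measurable operators converges b.a.u.\ to $x$ if, for each $\varepsilon>0$, some $e\in\mathcal P(M)$ has $\tau(e^\perp)\leq\varepsilon$ and $\norm{e(x_n-x)e}_\infty\to0$. A sequence $(V_j)$ of bounded maps on $L^1(M)$ satisfies a \emph{weak-type $(1,1)$-maximal inequality} if there is $C$ such that, for all $x\in L^1(M)$ and $\lambda>0$, some $e\in\mathcal P(M)$ has
\[
\tau(e^\perp)\leq C\lambda^{-1}\norm x_1
\qquad\text{and}\qquad
\sup_j\norm{eV_j(x)e}_\infty\leq C\lambda.
\]
By \eqref{2Tr}, it suffices to check this for $x\geq0$, and the property is stable under finite linear combinations.

\begin{theorem}[Yeadon \cite{Ye}]\label{2Yeadon}
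The sequence $(A_N)$ satisfies a weak-type $(1,1)$-maximal inequality. For $x\in L^1(M)$, $A_N(x)$ converges b.a.u.\ to an element $P(x)$ of $L^1(M)$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.3]{CLZ}}]\label{2Banach}
If $(V_j)$ satisfies a weak-type $(1,1)$-maximal inequality, then the set of $x\in L^1(M)$ such that $V_j(x)\to0$ b.a.u.\ is closed.
\end{lemma}

Fix $0<\alpha<1$ and let $(X_n)$ be independent Bernoulli variables with $\mathbb P(X_n=1)=n^{-\alpha}$. Set
\[
Y_n=X_n-n^{-\alpha},\qquad W_N=\sum_{n\leq N}n^{-\alpha},
\]
and enumerate $\{n:X_n=1\}$ as $n_1<n_2<\cdots$. We use Freedman's inequality \cite{F}. If $\xi_n$ are real martingale differences with $|\xi_n|\leq R$, and $V$ is the sum of their conditional variances, then
\begin{equation}\label{2Freedman}
\mathbb P\Bigl(\Bigl|\sum_n\xi_n\Bigr|\geq t\ \text{ and }\ V\leq v\Bigr)\leq2\exp\Bigl(-\frac{t^2}{2v+2Rt}\Bigr).
\end{equation}
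Apply it to the real and imaginary parts of $\sum_{n\leq N}Y_nz^n$ at $N^2$ equally spaced points of the circle. The Borel--Cantelli lemma then gives the standard almost sure estimates
\begin{equation}\label{2Fourier}
\sup_{|z|=1}\Bigl|\sum_{n\leq N}Y_nz^n\Bigr|\lesssim\bigl(W_N\log(N+1)\bigr)^{1/2},
\qquad\sum_{n\leq N}X_n\sim W_N.
\end{equation}

\section{Preliminary results}

\subsection{A decomposition of the orbit}

\begin{lemma}\label{3Fill}
Let $n_1<n_2<\cdots$ be any positive integers, let $x\in L^1(M)_+$ and let $\lambda>0$. There are $h_k,d_k\in L^1(M)_+$ such that
\begin{equation}\label{3Orbit}
T^{n_k}(x)=h_k+\sum_{l=1}^kT^{n_k-n_l}(d_l),\qquad k\geq1,
\end{equation}
and
\[
\norm{d_k}_\infty\leq\lambda,\qquad
\sum_k\tau(d_k)\leq\tau(x),\qquad
\sum_k\tau(\mathfrak s(h_k))\leq\frac{\tau(x)}\lambda.
\]
\end{lemma}

\begin{proof}
Put $n_0=0$ and $h_0=x$. Using the functional calculus, define recursively
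\[
y_k=T^{n_k-n_{k-1}}(h_{k-1}),\qquad h_k=(y_k-\lambda)_+,\qquad d_k=\min(y_k,\lambda).
\]
Since $y_k=h_k+d_k$, formula \eqref{3Orbit} follows by induction. We have $\tau(d_k)\leq\tau(h_{k-1})-\tau(h_k)$, and this sum telescopes. Finally, $\mathfrak s(h_k)=\chi_{(\lambda,\infty)}(y_k)\leq\lambda^{-1}d_k$.
\end{proof}

\subsection{A single-scale estimate}

\begin{lemma}\label{3Cheb}
Let $Z\in M\cap L^1(M)$ be self-adjoint, and let $W\in M$ satisfy $W\geq\lambda>0$. Then
\[
\tau\bigl((Z-W)_+\bigr)\leq\tfrac14\norm{W^{-1/4}ZW^{-1/4}}_2^2.
\]
\end{lemma}

\begin{proof}
Let $e=\chi_{(0,\infty)}(Z-W)$. Then $\lambda e\leq eWe\leq eZe$, so $\tau(e)<\infty$. Put $u=\tau(eWe)$ and $c=\norm{W^{-1/4}ZW^{-1/4}}_2$. By the Cauchy--Schwarz inequality,
\[
\norm{W^{1/4}eW^{1/4}}_2^2=\tau(W^{1/2}eW^{1/2}e)\leq\norm{W^{1/2}e}_2^2=u.
\]
A second application gives $\tau(eZ)\leq c\sqrt u$. Hence $\tau((Z-W)_+)=\tau(eZ)-u\leq c\sqrt u-u\leq c^2/4$.
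\end{proof}

\begin{lemma}\label{3Scale}
Let $N\geq1$, let $\nu$ be a real function supported in $(N,4N]$, let $g\in M_+\cap L^1(M)$ and let $\lambda>0$. Set $W=\lambda+A_{4N}(g)$, and
\[
F_m=W^{-1/4}T^m(g)W^{-1/4}\quad\text{for }1\leq m\leq4N,
\qquad F_m=0\quad\text{otherwise}.
\]
Define
\[
Q=\frac1{4N}\sum_{y\in\mathbb Z}\Bigl\Vert\sum_n\nu(n)F_{n-y}\Bigr\Vert_2^2.
\]
\begin{itemize}
\item[(1)] There is $b\in L^1(M)_+$ with $\tau(b)\leq Q$ and
\[
\nu(T)(g)\leq\lambda+2A_{5N}(g)+b.
\]
\item[(2)] Suppose that $\nu*\widetilde\nu=\rho'+\rho''$, where $\rho',\rho''$ are real and finitely supported, $\norm{\widehat{\rho'}}_\infty\leq a$ and $\norm{\rho''}_\infty\leq\varepsilon/N$. Then
\[
Q\leq a\lambda^{-1}\norm g_2^2+4\varepsilon\,\tau(g).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $0\leq y<N$, let $Z_y=\sum_n\nu(n)T^{n-y}(g)$. All exponents lie in $[1,4N]$, so
\[
W^{-1/4}Z_yW^{-1/4}=\sum_n\nu(n)F_{n-y}.
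\]
By Lemma \ref{3Cheb}, the mean of $\tau((Z_y-W)_+)$ over these $N$ values of $y$ is at most $Q$. Choose $y$ for which this trace is at most $Q$, and put $b=T^y((Z_y-W)_+)$. As $T$ is positive,
\[
\nu(T)(g)=T^y(Z_y)\leq T^y(W)+b\leq\lambda+\tfrac54A_{5N}(g)+b.
\]

(2) Expanding the square gives
\[
4NQ=\sum_{m,m'}(\rho'+\rho'')(m-m')\,\tau(F_mF_{m'}).
\]
By Plancherel's theorem, $\rho'$ contributes at most $a\sum_m\norm{F_m}_2^2\leq4Na\lambda^{-1}\norm g_2^2$. Each $F_m$ is positive, so $\tau(F_mF_{m'})\geq0$. Writing $B=A_{4N}(g)$, we see that $\rho''$ contributes at most
\[
\frac\varepsilon N\Bigl\Vert\sum_mF_m\Bigr\Vert_2^2
=16N\varepsilon\,\tau\bigl(B^2(\lambda+B)^{-1}\bigr)\leq16N\varepsilon\,\tau(g).\qedhere
\]
\end{proof}

\section{A criterion for weak-type $(1,1)$-maximal inequalities}

For $g\in M_+\cap L^1(M)$, set
\[
\norm g_*=\inf\sum_i\bigl(\norm{g_i}_\infty\,\tau(g_i)\bigr)^{1/2},
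\]
where the infimum runs over all finite decompositions $g=\sum_ig_i$ into positive elements. Clearly $\norm g_2\leq\norm g_*$.

Let $n_1<n_2<\cdots$ be positive integers. Fix integers $0=t_{-1}<t_0<t_1<\cdots$, and put $I_j=(t_{j-1},t_j]$. Assume that there are positive numbers $r_j$, $K$ and $\gamma$ such that
\begin{equation}\label{4Blocks}
\begin{gathered}
{\rm Card}\{k:n_k\in I_j\}\leq Kr_j,\qquad
r_i\leq K2^{-\gamma(j-i)}r_j\quad(i\leq j),\\
r_j\leq Km\quad\text{whenever }n_m\in I_j.
\end{gathered}
\end{equation}

\begin{proposition}\label{4Main}
Assume that there are $C>0$, $j_0\geq2$, a summable sequence $\varepsilon_j\geq0$, and finite convex combinations $B_j$ of the operators $A_N$, with the following property.
\begin{itemize}
\item[(H)] Whenever $j\geq j_0$, $\lambda>0$, $x\in L^1(M)_+$, and $g\in M_+$ satisfies $g\leq T^{t_{j-2}}(x)$, there is $b\in L^1(M)_+$ such that
\begin{gather*}
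\frac1{r_j}\sum_{n_k\in I_j}T^{n_k-t_{j-2}}(g)\leq C\lambda+CB_j(x)+b,\\
\tau(b)\leq\frac{C\norm g_*^2}{\lambda r_j}+\varepsilon_j\tau(g).
\end{gather*}
\end{itemize}
Then the averages \eqref{1Av} satisfy a weak-type $(1,1)$-maximal inequality.
\end{proposition}

\begin{proof}
Let $V_j=r_j^{-1}\sum_{n_k\in I_j}T^{n_k}$. Fix $x\in L^1(M)_+$ and $\lambda>0$. If $n_m\in I_J$, then
\[
0\leq\frac1m\sum_{k\leq m}T^{n_k}(x)\leq\sum_{j\leq J}\frac{r_j}m\,V_j(x),
\]
and $\sum_{j\leq J}r_j\lesssim m$ by \eqref{4Blocks}. It therefore suffices to treat $(V_j)$.

Apply Lemma \ref{3Fill} and put $m_i=\sum_{n_l\in I_i}\tau(d_l)$, so that $\sum_im_i\leq\tau(x)$. For $j\geq j_0$, define
\[
g_j=\sum_{n_l\leq t_{j-2}}T^{t_{j-2}-n_l}(d_l),\qquad
b_j'=\frac1{r_j}\sum_{n_k\in I_j}\ \sum_{t_{j-2}<n_l\leq n_k}T^{n_k-n_l}(d_l).
\]
By \eqref{3Orbit},
\begin{equation}\label{4Dec}
V_j(x)=\frac1{r_j}\sum_{n_k\in I_j}h_k+b_j'+\frac1{r_j}\sum_{n_k\in I_j}T^{n_k-t_{j-2}}(g_j).
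\end{equation}
Moreover, $\tau(b_j')\leq K(m_{j-1}+m_j)$.

We have $g_j\leq T^{t_{j-2}}(x)$. This is clear if the sum defining $g_j$ is empty. Otherwise, take the last $k$ with $n_k\leq t_{j-2}$ and apply $T^{t_{j-2}-n_k}$ to \eqref{3Orbit}.

The part of $g_j$ coming from the indices $n_l\in I_i$ has operator norm at most $K\lambda r_i$ and trace at most $m_i$. By \eqref{4Blocks} and the Cauchy--Schwarz inequality,
\[
\frac{\norm{g_j}_*^2}{\lambda r_j}
\lesssim\Bigl(\sum_{i\leq j}2^{-\gamma(j-i)/2}m_i^{1/2}\Bigr)^2
\lesssim\sum_{i\leq j}2^{-\gamma(j-i)/2}m_i.
\]
Let $b_j$ be given by (H) for $g=g_j$. The last estimate and the summability of $(\varepsilon_j)$ show that $\sum_j\tau(b_j)\lesssim\tau(x)$. Hence
\[
b=\sum_{j<j_0}V_j(x)+\sum_{j\geq j_0}(b_j+b_j')
\]
is a positive element of $L^1(M)$ with $\tau(b)\lesssim\tau(x)$.

Let $e_0$ be the projection provided by Theorem \ref{2Yeadon} for $(x,\lambda)$, and set
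\[
e=e_0\wedge\chi_{[0,\lambda]}(b)\wedge\bigwedge_{k\geq1}\mathfrak s(h_k)^\perp.
\]
By \eqref{2Tr} and Lemma \ref{3Fill}, $\tau(e^\perp)\lesssim\lambda^{-1}\tau(x)$. We have $eh_ke=0$, $ebe\leq\lambda$ and $\norm{eB_j(x)e}_\infty\lesssim\lambda$. Thus \eqref{4Dec} and (H) give $\norm{eV_j(x)e}_\infty\lesssim\lambda$ for $j\geq j_0$. For $j<j_0$ this follows from $V_j(x)\leq b$.
\end{proof}

\section{An individual random ergodic theorem}

We return to the random sequence and take $t_j=2^j$ and $r_j=2^{(1-\alpha)j}$. Then \eqref{4Blocks} holds almost surely, by \eqref{2Fourier}. Given $j\geq2$, we write $N=2^{j-2}$, so that $I_j=(2N,4N]$. Let
\[
\nu_j=\frac1{r_j}\sum_{n\in I_j}Y_n\delta_{n-N}.
\]
This kernel is supported in $(N,3N]$. Almost surely, $\norm{\nu_j}_1\lesssim1$ and $\norm{\nu_j}_2^2\lesssim r_j^{-1}$. Since $n^{-\alpha}/r_j\leq1/(2N)$ on $I_j$, every $g\geq0$ satisfies
\begin{equation}\label{5Mean}
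\frac1{r_j}\sum_{n_k\in I_j}T^{n_k-N}(g)\leq2A_{5N}(g)+\nu_j(T)(g).
\end{equation}
If $g\leq T^N(x)$ with $x\geq0$, then also
\begin{equation}\label{5Dom}
A_{5N}(g)\leq\tfrac65A_{6N}(x).
\end{equation}
To verify (H), with $B_j=A_{6N}$, it thus remains to bound $\nu_j(T)(g)$.

\subsection{A correlation estimate}

For integers $p,L\geq1$, put $a_{p,L}=L^{-1}\sum_{0\leq i<L}\delta_{pi}$. Let $\rho_j^0$ be the function $\nu_j*\widetilde\nu_j$ with its value at $0$ replaced by $0$.

\begin{lemma}\label{5Corr}
Let $p\geq1$ and $0\leq\beta<1$ with $\beta>2\alpha-1$, and put $L=\lfloor N^\beta\rfloor$. There is $\eta>0$ such that, almost surely,
\[
\norm{\rho_j^0*a_{p,L}}_\infty\lesssim N^{-1-\eta},\qquad j\geq2.
\]
\end{lemma}

\begin{proof}
Let $\sigma=(2N)^{-\alpha}$, which bounds the variance of $Y_n$ on $I_j$. Let $\Lambda=\sigma^2NL$. Then $\Lambda$ is comparable to $N^{1-2\alpha+\beta}$, a positive power of $N$. We may assume that $\sigma N\geq1$ and $\Lambda\geq1$.

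Fix $z\in\mathbb Z$, and let $D=\{z-pi:0\leq i<L\}\setminus\{0\}$. Put $w(u)=\chi_D(u)+\chi_D(-u)$ for $u>0$, so that $0\leq w\leq2$ and $\sum_uw(u)\leq L$. Then
\[
r_j^2L\,(\rho_j^0*a_{p,L})(z)=\sum_{n\in I_j}Y_nc_n,
\qquad c_n=\sum_{n'\in I_j,\ n'<n}w(n-n')Y_{n'}.
\]

The variance of $c_n$ is at most $2\sigma L\leq2\Lambda$. By \eqref{2Freedman},
\[
\mathbb P\bigl(|c_n|>\Lambda^{2/3}\bigr)\leq2e^{-\Lambda^{1/3}/8}.
\]
Since $\sum_{I_j}|Y_n|\leq\sum_{I_j}Y_n+4\sigma N$, the same inequality shows that
\begin{equation}\label{5Event}
\sum_{n\in I_j}|Y_n|\leq6\sigma N
\end{equation}
outside an event of probability at most $2e^{-\sigma N/2}$.

Let $c_n'=c_n$ if $|c_n|\leq\Lambda^{2/3}$, and $c_n'=0$ otherwise. The variables $Y_nc_n'$ are martingale differences bounded by $\Lambda^{2/3}$. On the event \eqref{5Event}, their conditional variances add up to at most
\[
\sigma\Lambda^{2/3}\sum_n|c_n|\leq\sigma\Lambda^{2/3}L\sum_n|Y_n|\leq6\Lambda^{5/3}.
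\]
By \eqref{2Freedman}, the probability that \eqref{5Event} holds and $|\sum_nY_nc_n'|\geq\Lambda^{11/12}$ is at most $2e^{-\Lambda^{1/6}/14}$.

Only $O(pN)$ values of $z$ and $2N$ values of $n$ are involved. So the Borel--Cantelli lemma gives, for all large $j$,
\[
\norm{\rho_j^0*a_{p,L}}_\infty\leq\frac{\Lambda^{11/12}}{r_j^2L}
=\Lambda^{-1/12}\,\frac{\sigma^2N}{r_j^2}\lesssim\frac{\Lambda^{-1/12}}N.\qedhere
\]
\end{proof}

\subsection{The main result}

We first record that convergence follows from the maximal inequality.

\begin{lemma}\label{5Conv}
Assume \eqref{2Fourier}. If the averages \eqref{1Av} satisfy a weak-type $(1,1)$-maximal inequality, then they converge b.a.u.\ to $P(x)$ for every $x\in L^1(M)$.
\end{lemma}

\begin{proof}
Set
\[
D_N=\frac1{W_N}\sum_{n\leq N}n^{-\alpha}T^n,\qquad
E_N=\frac1{W_N}\sum_{n\leq N}Y_nT^n.
\]
By Abel summation, $D_N$ is a convex combination of $A_1,\dots,A_N$, in which the coefficient of each fixed $A_n$ tends to $0$. By Theorem \ref{2Yeadon}, $(D_N)$ satisfies a weak-type $(1,1)$-maximal inequality and $D_N(x)\to P(x)$ b.a.u. The hypothesis then gives a weak-type $(1,1)$-maximal inequality for $(E_N)$.

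Let $y\in M\cap L^1(M)$ be self-adjoint. Let $N_i=i^u$, where $u$ is an integer with $u(1-\alpha)>2$. By \eqref{2Fourier} and von Neumann's inequality, $\sum_i\norm{E_{N_i}(y)}_2^2<\infty$. Chebyshev's inequality and \eqref{2Tr} yield $E_{N_i}(y)\to0$ b.a.u. For $N_i\leq N<N_{i+1}$,
\[
\norm{W_NE_N(y)-W_{N_i}E_{N_i}(y)}_\infty
\leq\norm y_\infty\sum_{N_i<n\leq N_{i+1}}(X_n+n^{-\alpha})=o(W_{N_i}).
\]
So $E_N(y)\to0$ b.a.u. By Lemma \ref{2Banach}, this extends to all of $L^1(M)$.

Finally, \eqref{1Av} equals $m^{-1}W_{n_m}(D_{n_m}+E_{n_m})(x)$, and $m^{-1}W_{n_m}\to1$.
\end{proof}

\begin{theorem}\label{5Main}
Let $0<\alpha<1$. There is an event of probability one on which the following holds. Let $(M,\tau)$ be any tracial von Neumann algebra. Let $T$ be a positive Dunford--Schwartz operator on $M$ which satisfies $(R_s)$ for some $s\in[0,1]$ with $\alpha<\frac{1+s}2$. Then:
\begin{itemize}
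\item[(1)] The averages \eqref{1Av} satisfy a weak-type $(1,1)$-maximal inequality.
\item[(2)] For every $x\in L^1(M)$,
\[
\frac1m\sum_{k=1}^mT^{n_k}(x)\longrightarrow P(x)\quad\text{b.a.u.\ as }m\to\infty.
\]
\end{itemize}
In particular, when $\alpha<\frac12$ this applies to every positive Dunford--Schwartz operator.
\end{theorem}

\begin{proof}
We work on the event where \eqref{2Fourier} holds, and where Lemma \ref{5Corr} holds for all $p$ and all admissible rational $\beta$. This event does not depend on $M$ or $T$. By Lemma \ref{5Conv} and Proposition \ref{4Main}, it suffices to verify (H).

Let $p$ be as in $(R_s)$. If $\alpha<\frac12$, take $\beta=0$ and $q=1$. Otherwise take a rational $\beta\in(2\alpha-1,s)$ and an integer $q\geq(s-\beta)^{-1}$. Put $L=\lfloor N^\beta\rfloor$, $a=a_{p,L}$ and
\[
\varphi=\delta_0-(\delta_0-a)^{*q}=a*\psi,\qquad\text{where }\psi=\sum_{i=0}^{q-1}(\delta_0-a)^{*i}.
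\]
Both $\varphi$ and $\psi$ have $\ell^1$-norm at most $2^q$. For large $j$, $\varphi$ is supported in $[0,N]$. For $g\in M_+\cap L^1(M)$, write
\[
\nu_j(T)(g)=(\nu_j*\varphi)(T)(g)+Z,\qquad Z=\nu_j(T)(I-a(T))^q(g).
\]

If $\beta=0$, then $a=\delta_0$ and $Z=0$. Otherwise $(R_s)$ gives $\norm{T^n(I-a(T))}\lesssim Ln^{-s}$ on $L^2(M)$. Factor $T^N$ out of $\nu_j(T)$ and distribute it among the $q$ factors $I-a(T)$. This gives
\[
\norm Z_2\lesssim(LN^{-s})^q\norm g_2\leq N^{-1}\norm g_2.
\]
As $Z$ is self-adjoint, we have in both cases
\begin{equation}\label{5Z}
Z\leq\lambda+\lambda^{-1}Z^2,\qquad
\tau(\lambda^{-1}Z^2)\lesssim\frac{\norm g_2^2}{\lambda r_j}.
\end{equation}

The kernel $\nu=\nu_j*\varphi$ is supported in $(N,4N]$, and $\nu*\widetilde\nu=\rho'+\rho''$ with
\[
\rho'=\norm{\nu_j}_2^2\;\varphi*\widetilde\varphi,\qquad
\rho''=(\rho_j^0*a)*\psi*\widetilde\varphi.
\]
Here $\norm{\widehat{\rho'}}_\infty\lesssim r_j^{-1}$, and $\norm{\rho''}_\infty\lesssim N^{-1-\eta}$ by Lemma \ref{5Corr}. Lemma \ref{3Scale} provides $b\geq0$ with
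\[
\nu(T)(g)\leq\lambda+2A_{5N}(g)+b,\qquad
\tau(b)\lesssim\frac{\norm g_2^2}{\lambda r_j}+N^{-\eta}\tau(g).
\]
Together with \eqref{5Mean}, \eqref{5Dom} and \eqref{5Z}, this proves (H) with $\varepsilon_j\lesssim2^{-\eta j}$.
\end{proof}

\subsection{The critical exponent on a measure space}

Consider the following property of the random sequence: for every $j\geq2$ and every set $E$ contained in an interval of length $2^j$,
\begin{equation}\label{5Restr}
|E|\leq\frac{2^jj^3}{r_j}\quad\Longrightarrow\quad
\norm{\nu_j*\chi_E}_{\ell^2}^2\lesssim\frac{|E|}{r_j}.
\end{equation}
For $\alpha=\frac12$ it holds almost surely. This is the key restricted estimate of \cite[Section 4]{BCK}, which even allows $|E|\lesssim2^{j/2}(j+2)^{100}$.

\begin{theorem}\label{5Comm}
Let $0<\alpha<1$, and assume \eqref{2Fourier} and \eqref{5Restr}. Then conclusions {\rm(1)} and {\rm(2)} of Theorem \ref{5Main} hold for every positive Dunford--Schwartz operator on a $\sigma$-finite measure space. In particular, they hold almost surely for all such operators when $\alpha=\frac12$.
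\end{theorem}

\begin{proof}
Apply Lemma \ref{3Scale}(1) to $\nu=\nu_j$. By \eqref{5Mean} and \eqref{5Dom}, property (H) will follow from
\begin{equation}\label{5Q}
Q\lesssim\frac{\norm g_*^2}{\lambda r_j}+j^{-2}\tau(g).
\end{equation}

Let $g=\sum_ig_i$ with $g_i\geq0$, and put $H_i=\norm{g_i}_\infty$. Fix a point of the measure space. At this point, set $G_i(-m)=T^m(g_i)$ for $1\leq m\leq4N$, set $G_i=0$ elsewhere, and let $G=\sum_iG_i$. Then $W=\lambda+(4N)^{-1}\norm G_{\ell^1}$, and $4NQ$ is the integral of $W^{-1}\norm{\nu_j*G}_{\ell^2}^2$.

Let $E=\{G>Wr_jj^{-3}\}$. By \eqref{2Fourier}, $\norm{\widehat{\nu_j}}_\infty^2\lesssim j/r_j$. Hence
\[
W^{-1}\norm{\nu_j*(G\chi_{E^c})}_{\ell^2}^2\lesssim j^{-2}\norm G_{\ell^1}.
\]
On the other hand $|E|\leq2^jj^3/r_j$, so \eqref{5Restr} applies to all subsets of $E$. Writing $G_i\chi_E=\int_0^{H_i}\chi_{E\cap\{G_i>t\}}\,dt$, we get
\[
\norm{\nu_j*(G\chi_E)}_{\ell^2}
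\lesssim r_j^{-1/2}\sum_i\int_0^{H_i}|\{G_i>t\}|^{1/2}\,dt
\leq r_j^{-1/2}\sum_i\bigl(H_i\norm{G_i}_{\ell^1}\bigr)^{1/2}.
\]
The integral of $\norm{G_i}_{\ell^1}$ is at most $4N\tau(g_i)$, and $W\geq\lambda$. Now \eqref{5Q} follows from Minkowski's inequality, after taking the infimum over all decompositions of $g$.
\end{proof}

\section{Deterministic sequences for symmetric operators}

For symmetric operators, neither randomness nor an upper bound on the growth of the sequence is needed.

\begin{theorem}\label{6Main}
Let $T$ be a symmetric positive Dunford--Schwartz operator on $(M,\tau)$. Let $n_1<n_2<\cdots$ be positive integers whose gaps $n_{k+1}-n_k$ are non-decreasing.
\begin{itemize}
\item[(1)] The averages \eqref{1Av} satisfy a weak-type $(1,1)$-maximal inequality.
\item[(2)] If $\{k:n_k\text{ is even}\}$ has a density, then they converge b.a.u.\ for every $x\in L^1(M)$.
\end{itemize}
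\end{theorem}

\begin{proof}
(1) Take $t_j=n_{2^j}$ and $r_j=2^j$, so that \eqref{4Blocks} holds. Put $\ell_k=n_{k+1}-n_k$ and $a_k=a_{2,\ell_k}$. Fix $j\geq2$, write $t=t_{j-2}$, and let $x,g,\lambda$ be as in (H). Sums over $k$ below run over $2^{j-1}<k\leq2^j$. We have
\[
\frac1{r_j}\sum_kT^{n_k-t}(g)\leq Z+\frac1{r_j}\sum_kT^{n_k}a_k(T)(x),
\]
where $Z=r_j^{-1}\sum_kT^{n_k-t}(I-a_k(T))(g)$.

For $z\in[-1,1]$ and $v=|z|$, we have $0\leq1-a_k(z)\leq1-v^{2\ell_k}\leq2(1-v^{\ell_k})$. Therefore
\[
\sum_k\bigl|z^{n_k-t}(1-a_k(z))\bigr|\leq2\sum_k\bigl(v^{n_k-t}-v^{n_{k+1}-t}\bigr)\leq2.
\]
By the spectral theorem, $\norm Z_2\leq2r_j^{-1}\norm g_2$. So $Z$ satisfies \eqref{5Z}.

For the other term, put $u_k=n_k+2\ell_k$. This sequence is increasing, and $u_k\leq n_{k+2}$. For $1\leq n<u_{2^j}$, let $k(n)$ be the least $k\geq1$ with $u_k>n$, and put $w(n)=2/\ell_{k(n)}$. Put $w(n)=0$ for $n\geq u_{2^j}$. Each $n$ lies in at most two of the intervals $[n_k,u_k)$, and these have $k\geq k(n)$. Hence
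\[
\sum_kT^{n_k}a_k(T)(x)\leq\sum_{n\geq1}w(n)T^n(x).
\]
The weight $w$ is non-increasing. Since $u_k-u_{k-1}\leq2\ell_k$, its total mass is at most $2u_1+4\cdot2^j\lesssim r_j$. By Abel summation, $r_j^{-1}\sum_nw(n)T^n$ is a bounded multiple of a convex combination of the $A_N$. Thus (H) holds with $\varepsilon_j=0$, and Proposition \ref{4Main} applies.

(2) Let $\theta$ be the density in question, let $A_m'=\frac1m\sum_{n=1}^mT^{2n}$, and set
\[
V_m=\frac1m\sum_{k\leq m}T^{n_k}-\theta A_m'-(1-\theta)A_m'T.
\]
By (1) and Theorem \ref{2Yeadon}, $(V_m)$ satisfies a weak-type $(1,1)$-maximal inequality.

The operator $T^2$ is positive semidefinite on $L^2(M)$. So by \cite[Section 6]{JX}, for every $y\in L^2(M)$, both $T^{2n}(y)$ and $A_n'(y)$ converge b.a.u.\ to the projection of $y$ onto the fixed space of $T^2$. Applying this to $y$ and $T(y)$, we find that $V_m(y)\to0$ b.a.u.\ for $y\in M\cap L^1(M)$. Lemma \ref{2Banach} extends this to $L^1(M)$. We conclude by Theorem \ref{2Yeadon} applied to $T^2$.
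\end{proof}

\end{document}
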